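\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\clip}{clip}
\newcommand{\OPT}{\textsc{Opt}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{The Sample Complexity of Differentially Private Revenue Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An auctioneer who fits an auction to past bids, and then announces it, discloses information about those bids. How many samples does she need if the announcement must be differentially private? We answer this question up to logarithmic factors for $n$ bidders with independent values in $[0,1]$ and a downward-closed constraint that allows at most $k$ winners. For additive revenue loss $\alpha$ under pure $\eps$-differential privacy, the answer is
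\[
\tilde\Theta\Big(\frac{nk}{\alpha^2}+\frac{n\sqrt k}{\alpha\eps}+\frac{n\sqrt{k/\alpha}}{\eps}\Big).
\]
Under approximate privacy the last term disappears, and the resulting bound is attained in polynomial time. The pure learner cannot afford to estimate the value distributions. It instead finds $\tilde O(\sqrt{k/\alpha})$ good prices per bidder, using a pure private selection procedure that is as accurate as the Gaussian mechanism on product distributions.
\end{abstract}

\section{Introduction}

A seller who runs similar auctions day after day can use yesterday's bids to design today's auction. In the standard model of this task, $n$ bidders have independent values in $[0,1]$, and the seller may serve any set of bidders from a downward-closed family. The size $k$ of the largest such set is called the \emph{rank}. A single item has rank $1$, a digital good has rank $n$, and matchings and markets with single-minded bidders lie in between. Myerson~\cite{Mye} found the optimal auction when the value distributions are known. When the seller only has sampled value profiles, $\tilde\Theta(nk/\alpha^2)$ of them are necessary and sufficient to come within $\alpha$ of the optimal revenue~\cite{GHZ,CHMY}.

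A learned auction may, however, reveal its training data. An empirically optimal reserve price, for instance, is somebody's past bid. This gives bidders a reason to distort their bids, in addition to the loss of privacy. For both reasons, a line of work asks that the learner be differentially private~\cite{MT,HLW,ACKMT,YXKM}. It has produced private learners for Myerson's auction, but to our knowledge the number of samples that they need has remained open, even for a single item. We determine this number. Our learners protect an entire value profile, and hence also each bid in it.

\subsection{Learning Less than the Prior}

The obvious plan is to estimate each value distribution privately and run Myerson's auction on the estimates. It meets two obstacles. First, one profile affects all $n$ estimates, and dividing the privacy budget among them is wasteful. Second, pure privacy makes distributions expensive to learn. There are $2^{\Omega(n/\gamma)}$ product distributions of which any two differ by more than $2\gamma$ in some marginal CDF. By the packing argument of~\cite{HT}, estimating all CDFs within $\gamma$ therefore takes $\Omega(n/(\gamma\eps))$ samples. For a digital good the natural accuracy is $\gamma=\alpha/n$, and the cost is $\Omega(n^2/(\alpha\eps))$. \emph{Can a private seller do with less?}

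\paragraph{Our Contribution.}
We show that she only needs a \emph{summary} of each bidder, namely, a list of prices and sale probabilities that contains a nearly optimal price for every opportunity cost (Theorem~\ref{thm:summary}). Because optimal profit is convex in the cost, $\tilde O(\gamma^{-1/2})$ prices suffice for accuracy $\gamma$.

Finding these prices amounts to solving many selection problems at once. We need every one of them to be solved accurately, since we do not know which costs will matter. We give a pure private procedure with this guarantee (Theorem~\ref{thm:select}). Its error matches that of the Gaussian mechanism up to logarithmic factors, provided that the number of problems is somewhat less than $\eps$ times the number of samples.

\subsection{Sample Complexity}

How much of the privacy cost of the obvious plan is inherent? It is also not clear beforehand whether the cost should depend on the rank, or on the choice between pure and approximate privacy.

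\paragraph{Our Contribution.}
Table~\ref{tab:main} gives the answers. The upper bounds are Theorems~\ref{thm:pure} and~\ref{thm:approx}. The matching lower bounds, Theorems~\ref{thm:lower} and~\ref{thm:packing}, already hold for $k$ separate single-item auctions.

For $\alpha\le1$, pure and approximate privacy have the same sample complexity up to logarithmic factors, and both are free once $\eps\ge\alpha/\sqrt k$. For a single item the bound is $\tilde\Theta(n/\alpha^2+n/(\alpha\eps))$. In large markets, where one would accept a loss $\alpha=\gamma k$, the two notions separate. With $k=n$ and constant $\gamma$, approximate privacy needs $\tilde\Theta(\sqrt n/\eps)$ samples and pure privacy needs $\tilde\Theta(n/\eps)$.

Our pure learner takes exponential time. We do not know whether its sample complexity can be attained in polynomial time.

\begin{table}[t]
\centering
\caption{Number of profiles needed for loss $\alpha\le ck$, where $c$ is an absolute constant and $\eps\le1$. The middle column is the cost of estimating the $n$ CDFs separately and composing the privacy guarantees. In the second row $\delta\le\eps/\sqrt k$, and the upper bounds hide a factor $\sqrt{\log(2/\delta)}$.}
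\label{tab:main}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lll}
\toprule
& Dividing the budget & Tight bound\\
\midrule
No privacy & & $\tilde\Theta(\frac{nk}{\alpha^2})$ \cite{GHZ,CHMY}\\
$(\eps,\delta)$-private & $\tilde O(\frac{nk}{\alpha^2}+\frac{n^{3/2}}{\alpha\eps})$ & $\tilde\Theta(\frac{nk}{\alpha^2}+\frac{n\sqrt k}{\alpha\eps})$ (this paper)\\
$\eps$-private & $\tilde O(\frac{nk}{\alpha^2}+\frac{n^2}{\alpha\eps})$ & $\tilde\Theta(\frac{nk}{\alpha^2}+\frac{n\sqrt k}{\alpha\eps}+\frac{n\sqrt{k/\alpha}}{\eps})$ (this paper)\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related Works}

McSherry and Talwar~\cite{MT} introduced the exponential mechanism and applied it to pricing. Huang, Liu, and Wang~\cite{HLW} used privacy to learn reserve prices from non-myopic bidders. The works closest to ours are those of Abernethy et al.~\cite{ACKMT}, who learn Myerson's auction under approximate privacy, and Yang et al.~\cite{YXKM}, who learn a single-item auction under pure privacy by estimating quantiles. The latter runs in polynomial time and also handles unbounded values. Di Gregorio et al.~\cite{DFLS} study private learning in bilateral trade.

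Cole and Roughgarden~\cite{CR} posed the non-private question. Guo, Huang, and Zhang~\cite{GHZ} settled it for matroids by designing the auction for an underestimate of the prior. Chen et al.~\cite{CHMY} extended this to downward-closed constraints through an approximate form of revenue monotonicity. Theorem~\ref{thm:summary} adapts their argument to estimates that are accurate at only a few prices. That few bid levels suffice, with a loss quadratic in their spacing, goes back to Blumrosen, Nisan, and Segal~\cite{BNS}. Our search for prices resembles the sandwich algorithm for convex functions~\cite{Rote}.

We also use several ideas from private statistics. Treating coordinates level by level according to their means comes from Kamath et al.~\cite{KLSU}. Pure private learners for product distributions in total variation appear in~\cite{BKSW,Sin}, and robust scores in the exponential mechanism appear in~\cite{HKM}. Correcting the largest errors in order to obtain a uniform guarantee was used for counting queries in~\cite{SU,GKM}. Our lower bounds use fingerprinting~\cite{BUV,DSSUV}, in the form of a score attack~\cite{CWZ}, and packing~\cite{HT}.

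\section{Preliminaries}

\paragraph{Notations.}
Let $y^+=\max\{y,0\}$. The notation $\tilde O$ hides factors polylogarithmic in $n$ and $k/\alpha$. We use Bernstein's inequality in the following form. If independent variables have total variance at most $\sigma^2$, and each is within $b$ of its mean, then their sum is within $O(\sigma\sqrt t+bt)$ of its mean with probability at least $1-2e^{-t}$.

\subsection{Single-parameter Auctions}

The feasible sets of winners form a known downward-closed family $\mathcal I$, whose members have size at most $k$, where $1\le k\le n$. For nonnegative weights $z$, let $F(z)=\max_{S\in\mathcal I}\sum_{i\in S}z_i$. Downward-closedness gives
\begin{equation}\label{eq:threshold}
F(z)=F(0,z_{-i})+\big(z_i-\tau_i(z_{-i})\big)^+
\end{equation}
for a threshold $\tau_i(z_{-i})\in[0,\infty]$.

The value profile $v\in[0,1]^n$ is drawn from an unknown product distribution $D$. Auctions may be randomized, and must be dominant-strategy truthful and individually rational. Let $\OPT(D)\le k$ be their best expected revenue. Bidder $i$'s \emph{sale probability} at price $p$, and her optimal \emph{profit} at cost $\lambda\ge0$, are
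\[
q_i(p)=\Pr[v_i\ge p],\qquad U_i(\lambda)=\sup_p\,(p-\lambda)q_i(p).
\]
We need two standard forms of Myerson's theorem. In the first, $Z_i$ is the positive part of bidder $i$'s ironed virtual value.

\begin{lemma}[\cite{Mye,BR}]\label{lem:myerson}
There are independent random variables $Z_i\in[0,1]$ such that $\E(Z_i-\lambda)^+=U_i(\lambda)$ for all $\lambda\ge0$, and $\OPT(D)=\E F(Z)$.
\end{lemma}

Suppose now that the supports are finite. The virtual value of a support point $a$, with next support point $a'$, is
\[
\varphi_i(a)=\frac{a\,q_i(a)-a'q_i(a')}{\Pr[v_i=a]},
\]
where the second term of the numerator is omitted at the largest point.

\begin{lemma}[\cite{Mye,Elk}]\label{lem:discrete}
An auction's expected revenue is at most the expected sum of its winners' virtual values. If every $\varphi_i^+$ is nondecreasing, then $\OPT(D)=\E F(\varphi^+(v))$.
\end{lemma}

\subsection{Differential Privacy}

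A \emph{learner} $\mathcal A$ maps $N$ profiles to an auction. Its \emph{loss} on $D$ is $\OPT(D)$ minus the expected revenue of its output on $D$, when its input is i.i.d.\ from $D$. It is \emph{$(\eps,\delta)$-private} if
\[
\Pr[\mathcal A(X)\in E]\le e^\eps\Pr[\mathcal A(X')\in E]+\delta
\]
for all events $E$ and all inputs $X,X'$ that differ in one profile. If $\delta=0$ we call it \emph{$\eps$-private}. We assume $0<\eps\le1$ throughout, and use three facts from~\cite{DR}.
\begin{itemize}
\item \emph{Exponential mechanism.} Suppose that $K$ candidates have scores that change by at most $b$ when one profile changes. An $\eps$-private algorithm finds, with probability $1-\beta$, a candidate whose score is within $(2b/\eps)\ln(K/\beta)$ of the minimum.
\item \emph{Gaussian mechanism.} Suppose that a vector changes by at most $b$ in Euclidean norm when one profile changes. Adding independent Gaussian noise of standard deviation $O(b\sqrt{\log(2/\delta)}/\eps)$ to its coordinates is $(\eps,\delta)$-private.
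\item \emph{Fresh batches.} Split the input into fixed batches, and read each with one $(\eps,\delta)$-private step that may depend on the earlier outputs. The whole algorithm is then $(\eps,\delta)$-private.
\end{itemize}

\section{Summaries and Private Selection}

\subsection{From Summaries to Auctions}

\begin{definition}
A \emph{$\gamma$-summary} of bidder $i$ is a finite set $P_i$ of nonnegative prices, including a price above $1$, and numbers $\tilde q_i(p)\ge0$ for $p\in P_i$, such that:
\begin{enumerate}
\item[(S1)] $\tilde q_i(p)\le q_i(p)\le\tilde q_i(p)+\gamma\big(q_i(p)+k/n\big)$ for all $p\in P_i$;
\item[(S2)] $\tilde U_i(\lambda):=\max_{p\in P_i}(p-\lambda)\tilde q_i(p)\ge U_i(\lambda+\gamma)-\gamma k/n$ for all $\lambda\in[0,1]$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:summary}
Given a $\gamma$-summary of every bidder, one can construct an auction with expected revenue at least $\OPT(D)-4\gamma k$.
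\end{theorem}

\begin{proof}
Fix a bidder and drop her index. Replace $\tilde q(p)$ by $\max_{p'\ge p}\tilde q(p')$. This preserves (S1) and (S2), and makes $\tilde q$ nonincreasing. Let $\pi(\lambda)$ be the largest price that attains $\tilde U(\lambda)$.

For $p<p'$, the difference $(p'-\lambda)\tilde q(p')-(p-\lambda)\tilde q(p)$ is nondecreasing in $\lambda$. Hence $\pi$ is a nondecreasing, right-continuous step function. The price above $1$ has $\tilde q=0$, so $\tilde U(1)=0$ and $\pi(\lambda)>\lambda$ on $[0,1]$. For $v\in[0,1]$, define the \emph{weight} $\psi(v)$ as the length of $\{\lambda\in[0,1]:\pi(\lambda)\le v\}$. Then $\psi(v)>\lambda$ if and only if $v\ge\pi(\lambda)$. Thus for $\tau\in[0,1]$,
\[
V(\tau):=\E(\psi(v)-\tau)^+=\int_\tau^1q(\pi(\lambda))\,d\lambda,
\qquad
\tilde U(\tau)=\int_\tau^1\tilde q(\pi(\lambda))\,d\lambda.
\]
By (S1),
\begin{equation}\label{eq:sandwich}
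\tilde U(\tau)\le V(\tau)\le\tilde U(\tau)+\gamma\big(q(\pi(\tau))+k/n\big).
\end{equation}

The auction serves a feasible set of maximum weight among the bidders of positive weight, breaks ties by a fixed order on sets, and charges threshold prices. It is truthful because the weights are nondecreasing. This remains so if the construction is applied to inaccurate estimates, as long as $\tilde q$ vanishes above $1$.

We first compare the expected weight of the winners with $\OPT(D)$. Start from the vector $((Z_i-\gamma)^+)_i$, whose expected $F$-value is at least $\OPT(D)-\gamma k$. Replace its coordinates one at a time by independent copies of $\psi_i(v_i)$. By~\eqref{eq:threshold}, the $i$-th replacement changes the expectation by an average of $V_i(\tau)-U_i(\tau+\gamma)$. This is at least $-\gamma k/n$, by (S2) and~\eqref{eq:sandwich} when $\tau\le1$, and trivially otherwise. Therefore
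\[
\E F(\psi(v))\ge\OPT(D)-2\gamma k.
\]

We next compare weight with revenue. Fix a bidder and the others' values, and let $\tau$ be her threshold in~\eqref{eq:threshold}. If $\tau>1$, she never wins. Otherwise her winning event is $\{\psi>\tau\}$ or, possibly when $\tau>0$, $\{\psi\ge\tau\}$. So she faces a posted price $p$, equal to $\pi(\tau)$ or to the left limit $\pi(\tau-)$. In both cases $\tau\le p\le\pi(\tau)$, and $p$ attains $\tilde U(\tau)$. Write $x=q(p)$ for her probability of winning. By~\eqref{eq:sandwich} and (S1),
\[
\E[\psi\cdot\ind(\text{win})]=\tau x+V(\tau)
\le\tau x+(p-\tau)\tilde q(p)+\gamma(x+k/n)
\le px+\gamma(x+k/n).
\]
Here $px$ is her expected payment. Take expectations and sum over the bidders. As at most $k$ of them win, the revenue is at least $\E F(\psi(v))-2\gamma k$.
\end{proof}

\subsection{Price Bands}

A summary must be more accurate at prices that sell rarely. We therefore group prices by sale probability. Fix $\gamma\in(0,1]$, let $h=1/\lceil2/\gamma\rceil$, and let $G=\{0,h,\dots,1,1+h\}$. Let $J$ be the largest integer with $2^{-J}\ge k/n$. For each \emph{level} $0\le j\le J$, put
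\[
\mu_j=2^{-j},\qquad \theta_j=\gamma\mu_j/20.
\]
A cutoff $t_{i,j}\in G$ is \emph{valid} if $q_i(t_{i,j})\le2\mu_j$, and $q_i(p)\ge\mu_j/2$ for all grid prices $p<t_{i,j}$. The cutoff $t_{i,0}=0$ is valid. Nondecreasing valid cutoffs, together with $t_{i,J+1}=\infty$, define the \emph{bands} $B_{i,j}=G\cap[t_{i,j},t_{i,j+1})$. They satisfy
\begin{equation}\label{eq:band}
\mu_j\le4\big(q_i(p)+k/n\big)\qquad\text{for all }p\in B_{i,j}.
\end{equation}
Indeed, $q_i(p)\ge\mu_j/4$ if $j<J$, while $\mu_J<2k/n$. Write $u_i(p,\lambda)=(p-\lambda)q_i(p)$.

\begin{lemma}\label{lem:bands}
Suppose that the cutoffs are valid. For each nonempty band, let $P_{i,j}\subseteq B_{i,j}$ and estimates $\hat q_i$ satisfy:
\begin{enumerate}
\item[(B1)] $|\hat q_i(p)-q_i(p)|\le\theta_j/4$ for all $p\in P_{i,j}$;
\item[(B2)] $\max_{p\in P_{i,j}}u_i(p,\lambda)\ge\max_{p\in B_{i,j}}u_i(p,\lambda)-2\theta_j$ for all $\lambda\in[0,1]$.
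\end{enumerate}
Then one can compute a $\gamma$-summary of bidder $i$ from them.
\end{lemma}

\begin{proof}
Let $P_i=\{1+h\}\cup\bigcup_jP_{i,j}$. Set $\tilde q_i(1+h)=0$, and $\tilde q_i(p)=(\hat q_i(p)-\theta_j/4)^+$ for the other $p\in P_{i,j}$. Then $0\le q_i-\tilde q_i\le\theta_j/2$ on $P_{i,j}$, and (S1) follows from~\eqref{eq:band}.

For (S2), since $\tilde U_i\ge0$, it suffices to compare with prices $r\in[\lambda+\gamma,1]$. Round $r$ down to a grid price $p\ge r-\gamma/2$, and let $B_{i,j}$ be its band. By (B2) and~\eqref{eq:band},
\[
\tilde U_i(\lambda)\ge u_i(p,\lambda)-\tfrac52\theta_j
\ge(p-\lambda-\gamma/2)q_i(p)-\frac{\gamma k}{2n}
\ge(r-\lambda-\gamma)q_i(r)-\frac{\gamma k}{n}.\qedhere
\]
\end{proof}

\subsection{Solving Many Tasks under Pure Privacy}

A \emph{task} belongs to one bidder $i$ and has a finite set of \emph{answers}. Each answer comes with a finite nonempty set of \emph{tests}, which are known functions $g:[0,1]\to\mathbb R$. The \emph{error} of the answer is the maximum of $\E g(v_i)$ over its tests. Given $\mu\in[1/n,1]$ and known cutoffs $t_i$ with $q_i(t_i)\le2\mu$, we consider collections of tasks with two properties:
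\begin{enumerate}
\item[(T1)] Every task has an answer of error at most $0$.
\item[(T2)] For any sum of tests from distinct tasks of bidder $i$, there is a constant that the sum equals on $[0,t_i)$, and from which it differs by at most $4$ on $[t_i,1]$.
\end{enumerate}

\begin{theorem}\label{thm:select}
Suppose that there are at most $M$ tasks, at most $H$ answers per task, and at most $H$ tests per answer. Let $\eta,\beta\in(0,1/2]$ and $\Lambda=\ln(2nMH/(\eta\beta))$. There is an $\eps$-private algorithm using
\[
O\bigg(\Lambda^4\Big(\frac1{\eta^2\mu}+\frac{\sqrt{n/\mu}}{\eta\eps}+\frac M\eps\Big)\bigg)
\]
profiles that, with probability at least $1-\beta$, answers every task with error at most $\eta\mu$. Its privacy does not depend on (T1), (T2), or the accuracy of the cutoffs.
\end{theorem}

One use of the exponential mechanism can control the \emph{average} error. We then repeatedly revise a shrinking number of answers. A smaller revision has fewer candidates, so it controls the average over a smaller set of worst tasks at no greater cost.

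\begin{proof}
Add trivial tasks so that $M=2^R$ with $R\ge1$. Let $\xi=\eta\mu/R$. In round $r=1,\dots,R$, put $s=M/2^{r-1}$ and $A=(r-1)\xi$. We show that, with probability $1-\beta/R$ given the success of the earlier rounds, the round ends with answers such that
\begin{equation}\label{eq:invariant}
\text{every set of $s/2$ tasks has average error at most $A+\xi$.}
\end{equation}
For $r=R$ this is the theorem.

\emph{Candidates.} Start from arbitrary answers. The candidates of a round are the answer vectors that differ from the current one in at most $s$ tasks. Some candidate $z^*$ has all errors at most $A$. In the first round this is (T1). In a later round, repair the $s$ worst answers. By~\eqref{eq:invariant} for the previous round, the remaining ones have error at most $A$.

A \emph{probe} of a candidate is a function $f$ of the profile, obtained by choosing $s/2$ distinct tasks, adding one test of the candidate's answer to each, and subtracting $sA/2$. Statement~\eqref{eq:invariant} says that all probes of the output have $\E f\le s\xi/2$. All probes of $z^*$ have $\E f\le0$. The number of pairs of a candidate and a probe is $e^{O(s\Lambda)}$.

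\emph{Clipping.} Group the terms of a probe by bidder. By (T2), $f$ is a constant plus at most $\min\{s,n\}$ independent terms, each with variance at most $32\mu$ and within $8$ of its mean. Thus $Y=f-\E f$ has variance at most $\sigma^2=32\mu\min\{s,n\}$, and $|Y|\le8n$. Put
\[
\kappa=C\Lambda\sqrt{n\mu},\qquad\Delta=\min\{s\xi/2,\kappa\}.
\]
Since $n\mu\ge1$, we have $\Delta\ge\eta/(nR)$. For a large constant $C$, Bernstein's inequality gives $8n\Pr[|Y|>\kappa]\le\Delta/8$.

Let $\clip$ be the projection onto $[-2\kappa,2\kappa]$. For $|y|\le\kappa$, clipping changes $Y+y$ only if $|Y|>\kappa$, and then by at most $8n$. So $|\E\clip(Y+y)-y|\le\Delta/8$. Because clipping is monotone,
\begin{equation}\label{eq:clip}
\E f\le0\ \Longrightarrow\ \E\clip(f)\le\Delta/8,
\qquad
\E f\ge\Delta\ \Longrightarrow\ \E\clip(f)\ge7\Delta/8.
\end{equation}

\emph{Selection.} Take a fresh batch of $N_0$ profiles. Score each candidate by the largest empirical mean of $\clip(f)$ over its probes, and apply the exponential mechanism. One profile changes a score by at most $4\kappa/N_0$ on every input, so the algorithm is $\eps$-private.

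Clipping does not increase variance. By Bernstein's inequality and a union bound, with probability $1-\beta/R$, all empirical means are within
\begin{equation}\label{eq:error}
O\bigg(\sigma\sqrt{\frac{s\Lambda}{N_0}}+\frac{\kappa s\Lambda}{\eps N_0}\bigg)
\end{equation}
of their expectations, and the chosen score is within the same amount of the minimum. To make~\eqref{eq:error} at most $s\xi/16$, use $\sigma^2\le32\mu s$. It suffices that $N_0$ be a large constant times $\mu\Lambda/\xi^2+\kappa\Lambda/(\eps\xi)$. To make it at most $\kappa/8$, use $\sigma^2\le32\mu n$. It suffices that $N_0$ be a large constant times $M\Lambda/\eps$. Hence~\eqref{eq:error} is at most $\Delta/8$ for
\[
N_0=O\bigg(\Lambda^3\Big(\frac1{\eta^2\mu}+\frac{\sqrt{n/\mu}}{\eta\eps}+\frac M\eps\Big)\bigg).
\]
Now $z^*$ has score at most $\Delta/4$ by~\eqref{eq:clip}, so the output has score at most $3\Delta/8$. Each of its probes has $\E\clip(f)\le\Delta/2$, and therefore $\E f<\Delta\le s\xi/2$ by~\eqref{eq:clip}. This proves~\eqref{eq:invariant}. The $R=O(\Lambda)$ rounds use $RN_0$ profiles in total.
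\end{proof}

\section{Sample Complexity of Private Auctions}

\subsection{Upper Bounds}

\begin{theorem}[Pure Privacy]\label{thm:pure}
For every downward-closed environment of rank at most $k$ and every $0<\alpha\le k$, there is an $\eps$-private learner with loss at most $\alpha$ on all $D$ that uses
\[
\tilde O\Big(\frac{nk}{\alpha^2}+\frac{n\sqrt k}{\alpha\eps}+\frac{n\sqrt{k/\alpha}}{\eps}\Big)
\]
profiles.
\end{theorem}

The following lemma handles one level. We deduce the theorem from it before giving its proof.

\begin{lemma}\label{lem:level}
Given valid cutoffs $t_{i,j}$ for all bidders, $O(\log(2/\gamma))$ calls to Theorem~\ref{thm:select} find valid cutoffs $t_{i,j+1}\ge t_{i,j}$ if $j<J$, and sets and estimates that satisfy (B1) and (B2) at level $j$. The calls have parameters
\[
\mu=\mu_j,\qquad\eta=\Theta\big(\gamma/\log(2/\gamma)\big),\qquad M=\lceil9n/\sqrt\gamma\rceil,\qquad H=\mathrm{poly}(n/\gamma).
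\]
The conclusion holds whenever all calls succeed.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:pure}]
Let $\gamma=\alpha/(5k)$. Apply Lemma~\ref{lem:level} for $j=0,\dots,J$, with a fresh batch for every call, and choose $\beta$ so that the total failure probability is at most $\gamma$. If a call is ever given more than $M$ tasks, output the auction that serves nobody. Otherwise output the auction from Lemma~\ref{lem:bands} and Theorem~\ref{thm:summary}. This learner is $\eps$-private, and its loss is at most $4\gamma k+\gamma k=\alpha$. There are polylogarithmically many calls. Since $\mu_j\ge k/n$, each uses
\[
\tilde O\Big(\frac n{k\gamma^2}+\frac n{\sqrt k\,\gamma\eps}+\frac n{\sqrt\gamma\,\eps}\Big)
\]
profiles, which is the stated bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:level}]
Each call treats all bidders together. We describe one bidder's tasks and drop $i$ and $j$, writing $t$ for her current cutoff. Let
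\[
d^*=\lceil\log_2(60/\gamma)\rceil,\qquad\eta=\frac{\gamma}{160(d^*+2)},
\]
so that $2(d^*+2)\eta\mu=\theta/4$.

\emph{The next cutoff.} If $j<J$, create one task whose answers are the grid prices $t'\ge t$. The tests of $t'$ are $\ind[v\ge t']-\mu/2$ and, if $t'>t$, also $\mu/2-\ind[v\ge t'-h]$. Property (T2) is immediate. The smallest $t'\ge t$ with $q(t')\le\mu/2$ witnesses (T1). The returned answer has $q(t')\le3\mu/4$, and either $t'=t$ or $q(t'-h)\ge\mu/4$. It is therefore valid at level $j+1$. The band $B$ is now known, and we may assume that it is nonempty.

\emph{Mass tasks.} To estimate the probability of an interval $I\subseteq[t,\infty)$, use the multiples $y\in[0,1]$ of $\eta\mu$ as answers, with tests $\pm(\ind[v\in I]-y)-\eta\mu$. These satisfy (T1), and the returned answer is within $2\eta\mu$ of the probability. Property (T2) holds for any family of disjoint intervals, and for any two intervals.

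\emph{Price tasks.} Given a cost $\lambda\in[0,1]$ and prices $a\le b$ in $B$, use the grid prices $p\in[a,b]$ as answers. The tests of $p$ are
\[
(p'-\lambda)\ind[v\ge p']-(p-\lambda)\ind[v\ge p],\qquad p'\in G\cap[a,b].
\]
The most profitable price witnesses (T1), and the returned price maximizes $u(\cdot,\lambda)$ on $G\cap[a,b]$ up to $\eta\mu$. Each test vanishes for $v<a$. Its absolute value is at most $2$ for $a\le v<b$, and at most $b-a$ for $v\ge b$. So (T2) holds for any family of price tasks with disjoint intervals $[a,b)$, whose lengths add up to at most $2$.

\emph{The search tree.} A node consists of an interval of costs and an interval $[a,b]$ of prices. The root has costs $[0,1]$, and its $a$ and $b$ are the smallest and largest prices of $B$. Put both in $P$, and estimate their sale probabilities with mass tasks. The root is \emph{active}.

For $d=0,\dots,d^*$, process all active nodes of depth $d$ with two calls.
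\begin{enumerate}
\item Solve the price task for $[a,b]$ at the midpoint $\lambda_0$ of the node's costs. Add the answer $p$ to $P$.
\item Estimate the mass of $[p,b)$. Unless $p$ already has an estimate, let $\hat q(p)$ be this estimate plus $\hat q(b)$.
\end{enumerate}
The node has two children. One has the lower half of the costs and the prices $[a,p]$, and the other has the upper half and the prices $[p,b]$. A child with cost width $w$ and prices $[a',b']$ is active if
\[
w\big(\hat q(a')-\hat q(b')\big)>\theta.
\]
The half-open price intervals at any depth are disjoint, so every call satisfies (T2). An estimate made at depth $d$ has error at most $2(d+2)\eta\mu\le\theta/4$. This proves (B1).

\emph{Size of the tree.} An active node other than the root has $q(a')-q(b')>\theta/w-\theta/2\ge\theta/(2w)$. These differences add up to at most $2\mu$ at each depth. Hence at most $4\mu w/\theta=80w/\gamma$ nodes of width $w$ are active. There are also at most $1/w$ such nodes, so at most $\sqrt{80/\gamma}\le9/\sqrt\gamma$ are active. This gives the bound on $M$. At depth $d^*+1$ we have $w\le\gamma/120$ and $\hat q(a')-\hat q(b')\le3\mu$, so no node is active.

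\emph{Quality of the prices.} For $p<p'$, the difference $u(p',\lambda)-u(p,\lambda)$ is nondecreasing in $\lambda$. Consider a node with answer $p$. If $\lambda\le\lambda_0$, no price in $(p,b]$ beats $p$ by more than $\eta\mu$ at cost $\lambda$. The same holds for $[a,p)$ if $\lambda\ge\lambda_0$. By induction, for every cost in a node of depth $d$, the node's prices include one that is within $d\eta\mu$ of the best in $B$.

Every $\lambda\in[0,1]$ belongs to an inactive child of an active node. Let $p$ be the parent's answer, and let $w$ and $[a',b']$ describe the child. Then $p\in\{a',b'\}$ and $|\lambda-\lambda_0|\le w$. For all grid prices $p'\in[a',b']$,
\[
u(p',\lambda)-u(p,\lambda)\le\eta\mu+w\big(q(a')-q(b')\big)\le\eta\mu+\tfrac32\theta.
\]
Thus $p\in P$ is within $(d^*+2)\eta\mu+\frac32\theta\le2\theta$ of the best price in $B$, which is (B2).
\end{proof}

Under approximate privacy we can afford to keep every grid price.

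\begin{theorem}[Approximate Privacy]\label{thm:approx}
For every downward-closed environment of rank at most $k$, every $0<\alpha\le k$, and every $0<\delta<1$, there is an $(\eps,\delta)$-private learner with loss at most $\alpha$ on all $D$ that uses
\[
\tilde O\Big(\frac{nk}{\alpha^2}+\frac{n\sqrt{k\log(2/\delta)}}{\alpha\eps}\Big)
\]
profiles. It computes the weight functions of its auction in polynomial time.
\end{theorem}

\begin{proof}
Let $\gamma=\alpha/(5k)$ and $\Lambda=\ln(2n/\gamma)$. Process the levels in order, each with a fresh batch of $N_0$ profiles. At level $j$, write $\mu=\mu_j$, round the values down to $G$, and build a binary tree of intervals over $G$.

Map each profile to a zero-one vector as follows. If more than $C\Lambda n\mu$ bidders have $v_i\ge t_{i,j}$, use the zero vector. Otherwise, for every such bidder, put a one at each pair of that bidder and a tree interval containing her value. The vector has $O(\Lambda^2n\mu)$ ones on every input. Release the average vector with the Gaussian mechanism. For each grid price $p\ge t_{i,j}$, add up $O(\Lambda)$ released coordinates to obtain an estimate $\hat q_i(p)$. Set $\hat q_i(1+h)=0$.

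Suppose that the cutoffs are valid. As $n\mu\ge1$, Bernstein's inequality shows that, for a large constant $C$, a profile has too many high values with probability at most $\theta_j/8$. This bounds the bias of every estimate. With probability $1-\gamma/(J+1)$, sampling and noise contribute at most
\[
O\bigg(\sqrt{\frac{\mu\Lambda}{N_0}}+\frac\Lambda{N_0}+\frac{\Lambda^2\sqrt{n\mu\log(2/\delta)}}{\eps N_0}\bigg)
\]
to every estimate. Since $\mu\ge k/n$, this is at most $\theta_j/8$ when $N_0$ has the order stated in the theorem.

For $j<J$, let $t_{i,j+1}$ be the smallest grid price $p\ge t_{i,j}$ with $\hat q_i(p)\le\mu/2$. It is valid because all errors are at most $\theta_j/4\le\mu/4$. Taking $P_{i,j}=B_{i,j}$ gives (B1) and (B2). The loss is at most $\alpha$ as in Theorem~\ref{thm:pure}.
\end{proof}

\subsection{Lower Bounds}

Both lower bounds partition the bidders into at most $k$ groups and allow one winner per group. Bidders left over have value $0$ and cannot be served. By Lemma~\ref{lem:discrete}, the loss in our instances is at least the expected sum, over the groups, of
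\begin{equation}\label{eq:regret}
\max_{i\in\text{group}}\varphi_i(v_i)^+\ -\ \text{(virtual value of the group's winner)},
\end{equation}
where the last term is $0$ if there is no winner. This quantity is never negative, so we may restrict it to any disjoint events.

\begin{theorem}\label{thm:lower}
Let $\alpha\le k/128$ and $0\le\delta\le\eps/\sqrt k$. There is an environment with $n$ bidders and rank $k$ in which any $(\eps,\delta)$-private learner with loss at most $\alpha$ on all $D$ needs
\[
N=\Omega\Big(\frac{nk}{\alpha^2}+\frac{n\sqrt k}{\alpha\eps}\Big).
\]
\end{theorem}

\paragraph{Intuition.}
For each bidder we hide the sign of one virtual value. A good auction must be correlated with most of these signs, and hence with the samples that reveal them. A profile has only about $k$ nonzero values. Privacy limits its contribution to the correlation to about $\eps$ standard deviations, which is where the factor $\sqrt k$ comes from.

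\begin{proof}
Form $k$ groups of $g=\lfloor n/k\rfloor$ bidders, and let $n'=kg\ge n/2$. Put $p=1/(4g)$ and $\rho=64\alpha/k\le1/2$. Draw $\omega_1,\dots,\omega_{n'}$ independently and uniformly from $[-\rho,\rho]$. Bidder $i$ has value $1$ with probability $p(1+\omega_i)$, value $1/2$ with probability $p(1-\omega_i)$, and value $0$ otherwise. Then
\[
\varphi_i(1)=1,\qquad\varphi_i(1/2)=-\frac{\omega_i}{1-\omega_i}<1,\qquad\varphi_i(0)<0.
\]

Consider the event that $v_i=1/2$ and the rest of her group have value $0$. Its probability is at least $p(1-\omega_i)/2$. Let $x_i$ be the probability that the learned auction serves $i$ given this event, and let $a_i=1-2x_i\in[-1,1]$. Note that $a_i$ is a function of the auction and of $\omega_{-i}$ only. The event contributes at least
\[
\tfrac p2\big((-\omega_i)^++\omega_ix_i\big)=\tfrac p4\big(|\omega_i|-\omega_ia_i\big)
\]
to the expectation of~\eqref{eq:regret}. The events within a group are disjoint. Averaging over $\omega$, a loss of at most $\alpha$ implies
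\begin{equation}\label{eq:correlation}
\sum_i\E[\omega_ia_i]\ge\frac{n'\rho}2-\frac{4\alpha}p=\frac{n'\rho}4.
\end{equation}

Let $s_{\ell,i}$ be the derivative in $\omega_i$ of the log-probability of bidder $i$'s value in sample $\ell$. It equals $1/(1+\omega_i)$, $-1/(1-\omega_i)$, or $0$ when that value is $1$, $1/2$, or $0$. Given $\omega$, these variables are independent, with mean $0$, variance at most $3p$, and absolute value at most $2$. Differentiating the likelihood of the samples gives
\[
\frac{\partial}{\partial\omega_i}\E[a_i\mid\omega]=\E\Big[a_i\sum_\ell s_{\ell,i}\ \Big|\ \omega\Big].
\]
Let $b_i=(\rho^2-\omega_i^2)/2$, which vanishes at $\omega_i=\pm\rho$, and let $T_\ell=\sum_ia_ib_is_{\ell,i}$. Integration by parts turns~\eqref{eq:correlation} into
\begin{equation}\label{eq:trace}
\sum_{\ell=1}^N\E T_\ell\ge\frac{n'\rho}4.
\end{equation}
By Cauchy--Schwarz, the left side is at most $n'(\rho^2/2)\sqrt{3pN}$. Hence $N\ge1/(12p\rho^2)=\Omega(nk/\alpha^2)$.

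For the second term, define $T'_\ell$ like $T_\ell$, but with the auction learned after sample $\ell$ is replaced by an independent copy. The variables $s_{\ell,i}$ still refer to the original sample. Given $\omega$ and this auction, $T'_\ell$ has mean $0$ and variance at most $3n'p\rho^4/4\le k\rho^4/4$. Thus $\E|T'_\ell|\le\rho^2\sqrt k/2$.

Whatever the auction, $|T_\ell|\le\rho^2Y_\ell$, where $Y_\ell$ counts the nonzero values in sample $\ell$ and $\E Y_\ell=k/2$. Condition on $\omega$ and on both inputs, and apply privacy to the positive and negative parts of $T_\ell$. Taking expectations gives
\[
\E T_\ell\le\E T'_\ell+(e^\eps-1)\E|T'_\ell|+2\delta\rho^2\E Y_\ell
\le\eps\rho^2\sqrt k+\delta\rho^2k\le2\eps\rho^2\sqrt k.
\]
With~\eqref{eq:trace}, this yields $N\ge n'/(8\rho\eps\sqrt k)=\Omega(n\sqrt k/(\alpha\eps))$.
\end{proof}

It remains to show that the number of prices in our summaries is a real cost of pure privacy.

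\begin{theorem}\label{thm:packing}
There is a constant $c>0$ such that the following holds for $\alpha\le ck$. In some environment with $n$ bidders and rank at most $k$, any $\eps$-private learner with loss at most $\alpha$ on all $D$ needs $N=\Omega(n\sqrt{k/\alpha}/\eps)$.
\end{theorem}

\begin{proof}
If $n=1$, then $\alpha\le1$ and Theorem~\ref{thm:lower} is stronger. So let $n\ge2$, and put
\[
k'=\min\{k,\lfloor n/2\rfloor\}\ge k/3,\qquad g=\lfloor n/k'\rfloor-1\ge1.
\]
Then $k'g\ge n/3$. Form $k'$ groups, each with $g$ \emph{ordinary} bidders and one \emph{rival}. Let
\[
m=\Big\lfloor\sqrt{k'/(1024\alpha)}\Big\rfloor,\qquad s=\frac1{4m},\qquad a_b=\frac12+2sb\quad(0\le b\le m).
\]
For small enough $c$ we have $m\ge60$.

\emph{The instances.} An instance $D_z$ is indexed by $d=k'gm$ bits $z_{i,b}$, one for each ordinary bidder $i$ and each $0\le b<m$. The support of bidder $i$ consists of $0$, all $a_b$ with $b<m$, and the points $a_b+s$ for which $z_{i,b}=1$. At each positive support point $a$, set $q_i(a)=(1-a)/g$. Its virtual value is $a+a'-1$, where $a'$ is the next support point, or $1$ if there is none. In particular, $a_b$ has probability at least $s/g$, and
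\[
\varphi_i(a_b)=4sb+(2-z_{i,b})s.
\]
Every rival has support $0$ and $c_b=a_b-s/4$ for $0\le b\le m$, with $q(c_b)=1-c_b$. For $b<m$, the point $c_b$ has probability $2s$ and virtual value $4sb+3s/2$. All virtual values are increasing, and those at $0$ are negative.

\emph{Decoding an auction.} Consider the event that $v_i=a_b$, her rival has value $c_b$, and the rest of her group have value $0$. Its probability is at least $(s/g)(2s)(1/2)=s^2/g$, and these events are disjoint within a group. On this event, bidder $i$'s virtual value is $s/2$ above the rival's if $z_{i,b}=0$, and $s/2$ below it otherwise.

Given the learned auction, draw one more profile from $D_z$. For each $(i,b)$, overwrite the values of $i$'s group as in this event, run the auction, and guess $z_{i,b}=0$ exactly when $i$ is served. A wrong guess makes~\eqref{eq:regret} at least $s/2$. So if $W$ is the number of wrong guesses,
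\[
\alpha\ge\frac{s^3}{2g}\E W=\frac{k'}{1024m^2}\cdot\frac{8\E W}d\ge\alpha\cdot\frac{8\E W}d.
\]
By Markov's inequality, $W\le d/4$ with probability at least $1/2$, for every $z$.

\emph{Counting.} Let $Q$ be the distribution of the guesses when the learner receives a fixed input and the extra profile comes from the all-ones instance. Changing all $N$ samples multiplies probabilities by at most $e^{\eps N}$. Every atom of a bidder under $D_z$ has at most twice its probability under the all-ones instance. The distribution of the guesses under $z$ is therefore at most $e^{\eps N}2^nQ$.

Any fixed guess is within distance $d/4$ of a uniform $z$ with probability at most $e^{-d/8}$, by Hoeffding's inequality. Averaging over $z$ gives $1/2\le e^{\eps N}2^ne^{-d/8}$. Hence
\[
\eps N\ge\frac{nm}{24}-(n+1)\ln2\ge\frac{nm}{48}=\Omega\big(n\sqrt{k/\alpha}\big).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}\small
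\bibitem{ACKMT} J.~Abernethy, R.~Cummings, B.~Kumar, J.~Morgenstern, and S.~Taggart. Learning auctions with robust incentive guarantees. NeurIPS, 2019.
\bibitem{BNS} L.~Blumrosen, N.~Nisan, and I.~Segal. Auctions with severely bounded communication. \emph{J.~Artif. Intell. Res.}, 2007.
\bibitem{BR} J.~Bulow and J.~Roberts. The simple economics of optimal auctions. \emph{J.~Polit. Econ.}, 1989.
\bibitem{BKSW} M.~Bun, G.~Kamath, T.~Steinke, and Z.~S. Wu. Private hypothesis selection. NeurIPS, 2019.
\bibitem{BUV} M.~Bun, J.~Ullman, and S.~Vadhan. Fingerprinting codes and the price of approximate differential privacy. STOC, 2014.
\bibitem{CWZ} T.~T. Cai, Y.~Wang, and L.~Zhang. Score attack: A lower bound technique for optimal differentially private learning. Preprint, 2023.
\bibitem{CHMY} Z.~Chen, Z.~Huang, D.~Majdi, and Z.~Yan. Strong revenue (non-)monotonicity of single-parameter auctions. arXiv preprint, 2022.
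\bibitem{CR} R.~Cole and T.~Roughgarden. The sample complexity of revenue maximization. STOC, 2014.
\bibitem{DFLS} S.~Di Gregorio, F.~Fusco, S.~Leonardi, and C.~Schwiegelshohn. Private learning in bilateral trade. arXiv:2606.02050, 2026.
\bibitem{DR} C.~Dwork and A.~Roth. \emph{The Algorithmic Foundations of Differential Privacy}. Now Publishers, 2014.
\bibitem{DSSUV} C.~Dwork, A.~Smith, T.~Steinke, J.~Ullman, and S.~Vadhan. Robust traceability from trace amounts. FOCS, 2015.
\bibitem{Elk} E.~Elkind. Designing and learning optimal finite support auctions. SODA, 2007.
\bibitem{GKM} B.~Ghazi, R.~Kumar, and P.~Manurangsi. On avoiding the union bound when answering multiple differentially private queries. COLT, 2021.
\bibitem{GHZ} C.~Guo, Z.~Huang, and X.~Zhang. Settling the sample complexity of single-parameter revenue maximization. STOC, 2019.
\bibitem{HT} M.~Hardt and K.~Talwar. On the geometry of differential privacy. STOC, 2010.
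\bibitem{HKM} S.~B. Hopkins, G.~Kamath, and M.~Majid. Efficient mean estimation with pure differential privacy via a sum-of-squares exponential mechanism. STOC, 2022.
\bibitem{HLW} Z.~Huang, J.~Liu, and X.~Wang. Learning optimal reserve price against non-myopic bidders. NeurIPS, 2018.
\bibitem{KLSU} G.~Kamath, J.~Li, V.~Singhal, and J.~Ullman. Privately learning high-dimensional distributions. COLT, 2019.
\bibitem{MT} F.~McSherry and K.~Talwar. Mechanism design via differential privacy. FOCS, 2007.
\bibitem{Mye} R.~B. Myerson. Optimal auction design. \emph{Math. Oper. Res.}, 1981.
\bibitem{Rote} G.~Rote. The convergence rate of the sandwich algorithm for approximating convex functions. \emph{Computing}, 1992.
\bibitem{Sin} V.~Singhal. A polynomial time, pure differentially private estimator for binary product distributions. arXiv:2304.06787, 2023.
\bibitem{SU} T.~Steinke and J.~Ullman. Between pure and approximate differential privacy. \emph{J.~Privacy and Confidentiality}, 2016.
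\bibitem{YXKM} Y.~Yang, T.~Xiao, B.~Kumar, and J.~Morgenstern. Private mechanism design via quantile estimation. ICLR, 2025.
\end{thebibliography}

\end{document}
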